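\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheoremstyle{slanted}{3mm}{3mm}{\slshape}{}{\bfseries}{.}{.5em}{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\gen}{\mathsf p}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
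\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The non-formal quantizations of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all invariant Hilbert algebra structures on $L^2(\DD)$, for every Hermitian symmetric space $\DD$ of non-compact type. No deformation parameter, asymptotic expansion or operator calculus is presupposed. When $\DD$ is irreducible of genus $\gen$, the only possibilities are, up to a spectral multiplier, the pointwise product and Berezin's products of weight $\lambda$ with $|\lambda|\geq(\gen-1)/2$. In particular, every non-commutative structure of this kind on the hyperbolic plane is obtained by de-contraction from the Poincar\'e orbit. The proof rests on a rigidity phenomenon: a trace preserving action of a simple Lie group on a factor is inner as soon as it is tempered and its Casimir operator is non-negative.
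\end{abstract}

\section{Introduction}
\subsection{Motivations}

In deformation quantization \cite{BFFLS}, one keeps the classical observables of a symplectic manifold and changes their multiplication. The new product may be a formal power series of bi-differential operators. It may also be {\sl non-formal}, which means that it sends two functions to a function. The basic non-formal example is Weyl's product, which identifies $L^2(\R^{2n})$ with an algebra of Hilbert--Schmidt operators. The products of \cite{Bi02,BG} on solvable symmetric spaces, suitably normalized, behave in the same way.

\noindent What these examples share with the pointwise product is the following structure. Let $\DD=G/K$ be a Hermitian symmetric space of non-compact type, with $G$ connected, semisimple, centreless and without compact factors. An {\sl invariant quantization} of $\DD$ is a dense $G$-stable subspace $\mathfrak A\subset L^2(\DD)$, carrying a $G$-invariant associative product $\star$ and a $G$-invariant involution $u\mapsto u^\dagger$, which is a {\sl Hilbert algebra} \cite{Di}:
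\begin{enumerate}
\item[(i)] $\ip uv=\ip{v^\dagger}{u^\dagger}$ and $\ip{u\star v}{w}=\ip{v}{u^\dagger\star w}$;
\item[(ii)] each map $v\mapsto u\star v$ is bounded, and the products $u\star v$ span a dense subspace.
\end{enumerate}

\noindent The formal side of the subject is well charted. Invariant formal star products are classified up to equivalence in \cite{BBG}. For the hyperbolic plane, Bieliavsky, Detournay and Spindel \cite{BDS} showed that all of them come from a contracted plane through a convolution operator whose kernel solves a wave equation. Korvers \cite{Ko} obtained a hierarchy of differential equations playing the same role on any bounded symmetric domain.

\noindent On the non-formal side there are many constructions: Berezin's calculus \cite{Be1}, the Bessel type solutions of \cite{BDS}, and recently Bieliavsky's Schwartz type algebras on the hyperbolic plane, realized in the projective holomorphic discrete series \cite{Bi26}. To our knowledge, none of these works says which non-formal products can exist, even on the plane. Formal methods cannot decide this, since a single product need not belong to any family with an asymptotic expansion. A priori it could generate a factor of type II, or an algebra with a large centre. The closest analogue of the question is Wassermann's classification \cite{Wa} of the ergodic actions of the compact group $SU(2)$.

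\subsection{What is proved here}

Write $\DD=\DD_1\times\dots\times\DD_k$ with $\DD_i=G_i/K_i$ irreducible of genus $\gen_i$. The hyperbolic plane has genus $2$. On each factor, let $\cH_\lambda$ be the scalar lowest weight representation of the universal cover $\widetilde G_i$ with parameter $\lambda>0$, normalized so that $\cH_{\gen_i}$ is the Bergman space. Let $\cH_{-\lambda}$ be its conjugate. We put $M_\lambda:=B(\cH_\lambda)$ and $M_\infty:=L^\infty(\DD_i)$, with their usual traces. For $\lambda$ in
\[
\Lambda\;:=\;\Big\{\lambda\in(\R\cup\{\infty\})^k\;:\;|\lambda_i|\geq\frac{\gen_i-1}{2}\ \text{ for all } i\Big\}
\]
we put $M_\lambda:=M_{\lambda_1}\bar\otimes\cdots\bar\otimes M_{\lambda_k}$. There is an explicit equivariant unitary operator $\Op_\lambda:L^2(\DD)\to L^2(M_\lambda)$, recalled in Section \ref{models}. A {\sl multiplier} is a Weyl invariant measurable function $m$ of the spectral parameter, acting on $L^2(\DD)$ through the Helgason--Fourier transform.

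\begin{theorem}\label{main}
Let $\lambda\in\Lambda$, let $m$ be a multiplier of constant non-zero modulus, and set $T:=\Op_\lambda\circ\, m$. Then
\[
u\star v\;:=\;T^{-1}(Tu\cdot Tv)\;,\qquad u^\dagger\;:=\;T^{-1}\big((Tu)^*\big)
\]
define an invariant quantization on $T^{-1}(M_\lambda\cap L^2(M_\lambda))$. Conversely, every invariant quantization of $\DD$ is a dense involutive subalgebra of one of these, for a unique pair $(\lambda,m)$. The involution is complex conjugation if and only if $m$ is real.
\end{theorem}

\noindent For irreducible $\DD$, the parameter $\hbar=1/\lambda$ thus fills exactly the closed interval $|\hbar|\leq2/(\gen-1)$. The discrete series accounts only for $0<|\hbar|<1/(\gen-1)$. The direct half of the theorem is essentially known \cite{Be2,UU,OZ,Ne}. Our contribution is the converse, which we derive from a stronger statement.

\begin{theorem}\label{vN}
Let $G$ act continuously on a von Neumann algebra $M\neq0$ with separable predual, preserving a faithful normal semifinite trace $\tau$. Assume that the representation $L^2(M,\tau)$ is multiplicity free and weakly contained in $L^2(\DD)$. Then $M$ is equivariantly isomorphic to $M_\lambda$ for some $\lambda\in\Lambda$.
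\end{theorem}

\noindent Hence no further algebra appears if one modifies the scalar product by a spectral weight, and no proper closed invariant subspace of $L^2(\DD)$ other than $0$ carries a quantization. These results concern Hilbert algebras. They do not address products without a compatible involution, nor asymptotic expansions.

\noindent The proof has three parts. In Section \ref{scalar}, an induction on the rank shows that a lowest weight representation $\pi$ is scalar whenever $\pi\otimes\bar\pi$ is weakly contained in $L^2(\DD)$. In Section \ref{factors} we treat factors. An outer action produces elements of high frequency, positivity of the Casimir operator converts them into an a priori estimate, and a random walk contradicts this estimate. In Section \ref{classif} we determine the centre and conclude. We end with the non-formal counterpart of the de-contraction theorem of \cite{BDS}.

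\section{Hermitian symmetric spaces}
\subsection{Notation and standard facts}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, $\theta$ its involution and $B$ the Killing form. We fix a basis $(Z_i)$ of $\fg$, adapted to this decomposition and orthonormal for $|Y|^2:=-B(Y,\theta Y)$, and put $\epsilon_i:=B(Z_i,Z_i)=\pm1$. In a unitary representation $(U,V)$, we write $\delta_Y$ for the derivative along $Y\in\fg$ and $\delta_i:=\delta_{Z_i}$. For $X$ in the space $V^\infty$ of smooth vectors, we set
\[
\nabla X:=(\delta_iX)_i\;,\qquad \Omega X:=-\sum_i\epsilon_i\delta_i^2X\;,\qquad\text{so that}\quad \ip{\Omega X}{X}=\sum_i\epsilon_i\|\delta_iX\|^2\;.
\]
Let $|g|$ be the distance from $K$ to $gK$, and let $\Xi$ be Harish-Chandra's function. On the positive chamber, $e^{-\rho}\leq\Xi\leq C(1+|g|)^Ne^{-\rho}$. We use two results of \cite{CHH}. If the diagonal coefficients of a total set of vectors are $O(\Xi)$, then $V$ is tempered. If $V$ is tempered and $X,X'$ are $K$-finite, with $K$-spans of dimensions $d,d'$, then
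\begin{equation}\label{CHH}
|\ip{U_gX}{X'}|\;\leq\;\sqrt{dd'}\,\|X\|\,\|X'\|\,\Xi(g)\;.
\end{equation}
The spherical unitary principal series $I(\nu)$, $\nu\in\fa^*/W$, are irreducible \cite{Kos} and form a closed subset of the tempered dual \cite{CCH}. We say that $V$ is of {\sl spherical type} when it is weakly contained in $L^2(\DD)$. Equivalently, $V$ is a direct integral of the $I(\nu)$; equivalently again, $V$ is tempered and generated by its $K$-fixed vectors. In that case $\Omega\geq|\rho|^2$.

\subsection{Lowest weight representations}

From here to the end of Section \ref{factors}, $G$ is simple. Let $Z\in i\fk$ be the central element with $\ad Z=\pm1$ on $\fp^\pm$, where $\fp_\C=\fp^+\oplus\fp^-$. Roots are taken with respect to a Cartan subalgebra in $\fk$, with root vectors satisfying $[E_\gamma,E_{-\gamma}]=\gamma^\vee$. Let $\beta=\beta_1,\dots,\beta_r$ be Harish-Chandra's strongly orthogonal long roots in $\fp^+$. They are conjugate under $K$, and span commuting copies of $\mathfrak{sl}_2(\R)$ whose split Cartan generators $H_j\in\fp$ form a basis of $\fa$. The restricted roots $2t_j$, $t_i\pm t_j$, $t_j$ have multiplicities $1$, $\ma$, $2\mb$, and
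\[
\gen=2+\ma(r-1)+\mb\;,\qquad \rho\Big(\sum t_jH_j\Big)=\sum_j\big(\gen-1-\ma(j-1)\big)t_j\;.
\]
An irreducible unitary representation $\pi$ of $\widetilde G$ is of {\sl lowest weight} if it has a $\widetilde K$-type $\sigma$ killed by $\fp^-$. This type determines $\pi$, and the $\widetilde K$-finite vectors are $S(\fp^+)\sigma$. For any unitary representation $\pi$, let $\lambda(\pi)$ be the infimum of the spectrum of $\beta^\vee$, and let $\HS(\pi)=\pi\otimes\bar\pi$ be the conjugation action on Hilbert--Schmidt operators. The representation $\cH_\lambda$ is the one with $\dim\sigma=1$ and $\lambda(\pi)=\lambda$. It exists for all $\lambda>\ma(r-1)/2$ \cite{FK}, in particular for $\lambda\geq(\gen-1)/2$.

\begin{lemma}\label{temp}
{\rm(a)} If $\pi$ is of lowest weight and $\HS(\pi)$ is tempered, then $2\lambda(\pi)\geq\gen-1$.

\noindent{\rm(b)} Let $\pi$ be a unitary representation with dense $\widetilde K$-finite vectors, such that $\HS(\pi)$ factors through a finite cover of $G$. If $2\lambda(\pi)\geq\gen-1$, then $\HS(\pi)$ is tempered.
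\end{lemma}

\noindent Indeed, in (a) the value $\lambda=\lambda(\pi)$ is attained on a unit vector $v\in\sigma$, which is a lowest weight vector for the first $\mathfrak{sl}_2$. The coefficient of $v\otimes\bar v$ at $\exp tH_1$ is $(\cosh t)^{-2\lambda}$, and (\ref{CHH}) applies. In (b), a weight vector is a finite sum of weight vectors in tensor products of lowest weight $\mathfrak{sl}_2$-modules with lowest weights $\geq\lambda$. By the $KAK$ decomposition, the $\widetilde K$-finite coefficients of $\pi$ are $O(\prod_j(\cosh t_j)^{-\lambda})$. Products of two of them are therefore $O(\Xi)$.\qed

\subsection{The model algebras}\label{models}

\begin{proposition}\label{exist}
For $2|\lambda|\geq\gen-1$ there is an equivariant unitary operator $\Op_\lambda:L^2(\DD)\to\HS(\cH_\lambda)$ with $\Op_\lambda(\bar u)=\Op_\lambda(u)^*$.
\end{proposition}

\noindent We recall the argument (compare \cite{OZ,Ne}), since we need the end point. We may take $\lambda>0$. The projection $P$ onto $\sigma$ is cyclic in $\HS(\cH_\lambda)$, because an operator is determined by its Berezin symbol. Its coefficient is $\prod_j(\cosh t_j)^{-2\lambda}$. For $\lambda>\gen-1$, the formula of Berezin and Unterberger--Upmeier \cite{Be2,UU} expands it in spherical functions:
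\begin{equation}\label{BUU}
\prod_j(\cosh t_j)^{-2\lambda}=\int b_\lambda(\nu)\,\varphi_\nu\,\frac{d\nu}{|c(\nu)|^2}\;,\qquad
b_\lambda(\nu)=C\prod_{j=1}^r\frac{\Gamma(\lambda-\frac{\gen-1}2+i\nu_j)\,\Gamma(\lambda-\frac{\gen-1}2-i\nu_j)}{\Gamma(\lambda-\frac{\ma}{2}(j-1))^2}\;,
\end{equation}
where $\nu=\sum2\nu_jt_j$. Both sides are holomorphic for $\operatorname{Re}\lambda>(\gen-1)/2$. Moreover $|c(\nu)|^{-2}$ is bounded by a polynomial multiple of $\prod\nu_j^2$, so dominated convergence extends (\ref{BUU}) to $\lambda=(\gen-1)/2$. As $b_\lambda>0$ almost everywhere, the $K$-invariant function with spherical transform $\sqrt{b_\lambda}$ is cyclic in $L^2(\DD)$. It is real since $-1\in W$, and it has the same coefficient as $P$. Sending it to $P$ defines $\Op_\lambda$.\qed

\vspace{2mm}

\noindent We let $\Op_\infty$ be the identity, and take tensor products when $\DD$ is reducible.

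\section{Only scalar weights occur}\label{scalar}

\begin{proposition}\label{propscalar}
Let $(\pi,\cH)$ be a lowest weight representation such that $\HS(\pi)$ is of spherical type. Then $\pi=\cH_\lambda$ with $2\lambda\geq\gen-1$.
\end{proposition}

\noindent Put $\lambda:=\lambda(\pi)$. The inequality is Lemma \ref{temp}(a). We prove $\dim\sigma=1$ by induction on $r$. We may assume $\gen\geq3$, since $K$ is abelian when $\gen=2$. Conjugation by $\pi(g)$ is denoted $\alpha_g$.

\subsection{Splitting off a Heisenberg group}

Let $L$ be the connected centralizer of the first $\mathfrak{sl}_2$. It is an almost direct product $L'L_c$, where $L_c\subset K$ and $L'$ is simple Hermitian of rank $r-1$ and genus $\gen-\ma$ (trivial if $r=1$). The positive eigenspaces of $\ad H_1$ form a Heisenberg algebra $\fn=\fn_1\oplus\R E$ with $\dim\fn_1=2(\gen-2)$. Let $N:=\exp\fn$ and $a_t:=\exp tH_1$.

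\noindent Under the first $\mathfrak{sl}_2$, the space $\cH$ is a sum of lowest weight modules with lowest weights $\kappa\in\lambda+\N$. Each is irreducible under the $ax+b$ group generated by $H_1$ and $E$. It is realized on $L^2(\R_+,dx/x)$, where $a_t$ acts by dilations, $E$ (suitably scaled) acts by $ix$, and the weight vectors are $x^{\kappa/2}e^{-x}$ times polynomials. The Stone--von Neumann theorem then yields the mixed model familiar from \cite{Ho2}:
\begin{equation}\label{mixed}
\cH\;=\;L^2(\R_+,dx/x)\otimes\cF\otimes\cH'\;.
\end{equation}
Here $N$ acts on the first two factors, while $\widetilde L$ acts by the Weil representation on $\cF$ and by some unitary representation $\pi'$ on $\cH'$.

\noindent Let $\fk^{(j)}\subset\fk_\C$ and $\fp^{(j)}\subset\fp^+$ be the $j$-eigenspaces of $\ad\beta^\vee$. Then
\[
\fk_\C=\fk^{(-1)}\oplus\fk^{(0)}\oplus\fk^{(1)}\;,\qquad \fp^+=\fp^{(0)}\oplus\fp^{(1)}\oplus\C E_\beta\;,\qquad\dim\fp^{(1)}=\gen-2\;.
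\]
The element $Z':=Z-\frac12\beta^\vee$ belongs to $i(\fl\cap\fk)$. It acts by $0$ on $E_\beta$, by $\frac12$ on $\fp^{(1)}$ and $\fk^{(-1)}$, and by $1$ on $\fp^{(0)}$. So it is bounded below on $\cH$, hence on $\cF$ and $\cH'$. In each of these spaces, {\sl level $j$} means the eigenspace of $Z'$ lying $j$ above the minimum.

\noindent By the Cayley transform, $(\fn_1)_\C\simeq\fp^{(1)}\oplus\fk^{(1)}$ as an $L$-module. Thus $\cF$ is the Fock space over $\fp^{(1)}$. Its level $0$ is the vacuum, and its level $\frac12$ has dimension $\gen-2$. Restricting (\ref{mixed}) to the vacuum shows that $\cH'$ has dense $(\fl\cap\fk)$-finite vectors. For $r\geq2$, the element $\beta_2^\vee$ acts on the vacuum by $\frac12\Tr(\beta_2^\vee|\fp^{(1)})=\ma/2$. Hence $2\lambda(\pi'|_{\widetilde L'})\geq\gen-\ma-1$. By Lemma \ref{temp}(b) and the compactness of $L_c$, the representation $\HS(\pi')$ of $L$ is tempered.

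\subsection{Sphericity passes to the reduced representation}

\begin{lemma}\label{descent}
$\HS(\pi')$ is generated by its $(L\cap K)$-fixed vectors.
\end{lemma}

\noindent To see this, consider $\cI:=\Ind_{LN}^G\HS(\pi')$, with $N$ acting trivially. It is weakly contained in $L^2(G/N)$, hence tempered. In the coordinates $ka_t$, the invariant measure on $G/LN$ is $e^{2(\gen-1)t}dk\,dt$. For a real $\chi\in C_c(0,\infty)$ and a trace class operator $y$ on $\cH$, we define a continuous section $F_{\chi,y}$ of the inducing bundle by
\[
\Tr\big(F_{\chi,y}(u)\,S\big)\;=\;\Tr\big(y\,\alpha_u(\chi\otimes1\otimes S)\big)\qquad(u\in G,\ S\in B(\cH'))\;.
\]
The map $y\mapsto F_{\chi,y}$ is equivariant.

\noindent Assume that $y$ is self-adjoint, with range in a finite sum of $\widetilde K$-types. In (\ref{mixed}), a $\widetilde K$-finite vector is of the form $x^{\lambda/2}v_0+O(x^{(\lambda+1)/2})$ near $x=0$, and decays exponentially at infinity. Since $F_{\chi,y}(ka_t)$ only involves $x\asymp e^{-2t}$, it is $O(e^{-2\lambda t})$ as $t\to+\infty$, and decays faster than any exponential as $t\to-\infty$. In particular
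\begin{equation}\label{Fbound}
\|F_{\chi,y}(ka_t)\|\;\leq\;Ce^{-(\gen-1)t}\qquad(t\in\R)\;.
\end{equation}
We fix $\chi\neq0$ with $\int\chi(x)x^{\lambda-1}dx=0$. Then $F:=F_{\chi,y}$ is $O(e^{-(2\lambda+1)t})$ at $+\infty$, so $F\in\cI$. We claim that the subrepresentation generated by $F$ is weakly contained in $(U,V):=\HS(\pi)$.

\vspace{2mm}

\noindent We first establish a domination. Let $\Psi\in\cI$ be a continuous, compactly supported, $K$-finite section with self-adjoint values. Such sections are total in $\cI$. Being $K$-finite, $\Psi$ is an average of its $K$-translates against a bounded real function. Hence $\pm\Psi\leq\Psi_+$, where $\Psi_+$ is a multiple of the $K$-average of $|\Psi|$. The bounded operators
\[
S:=\int_{G/LN}\alpha_u(\chi\otimes1\otimes\Psi(u))\,du\;,\qquad S_+:=\int_{G/LN}\alpha_u(|\chi|\otimes1\otimes\Psi_+(u))\,du
\]
satisfy $\pm S\leq S_+$ and $\ip{\cI(g)F}{\Psi}=\Tr(\alpha_g(y)S)$. Let $P_n\uparrow1$ be the finite rank spectral projections of $Z$. They commute with the $K$-invariant operator $S_+$, so that $\pm P_nSP_n\leq S_+$. Choosing $l$ with $\pm y\leq CP_l$, we get, uniformly in $n$,
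\begin{equation}\label{dom}
|\Tr(\alpha_g(y)P_nSP_n)|\;\leq\;C\int\ip{F_{|\chi|,P_l}(u)}{\Psi_+(gu)}\,du\;\leq\;C'(1+|g|)\,\Xi(g)\;.
\end{equation}
For the last inequality, note that only the region $|t|\leq C(1+|g|)$ contributes. By (\ref{Fbound}), the truncation of $F_{|\chi|,P_l}$ to this region is a $K$-fixed vector of $\cI$ of norm $O(\sqrt{1+|g|})$, and (\ref{CHH}) applies.

\noindent Now let $f=f^*\in C_c(G)$ have norm at most $1$ in the regular representation. Let $\psi\in C^\infty(\R)$ vanish on $[-\|U(f)\|,\|U(f)\|]$. On $[-1,1]$, expand $\psi(t)/t=\sum c_jT_j(t)$ in Chebyshev polynomials; the $c_j$ decrease rapidly. The function $T_j(f)*f$ is supported in a ball of radius $O(j+1)$, and its $L^2$-norm is at most $\|f\|_2$. The integral of $\Xi^2$ over balls grows polynomially. So $\tilde f:=\sum c_jT_j(f)*f$ converges both in $C^*_r(G)$ and in $L^1(G,(1+|g|)\Xi\,dg)$. Therefore
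\[
\int_G\tilde f(g)\Tr(\alpha_g(y)P_nSP_n)\,dg\;=\;\ip{\psi(U(f))y}{P_nSP_n}\;=\;0\;.
\]
By (\ref{dom}) we may let $n\to\infty$, which gives $\ip{\psi(\cI(f))F}{\Psi}=0$. Thus $\psi(\cI(f))$ kills $F$. Conjugating $f$, we see that it kills all translates of $F$ as well. Hence $\|\cI(f)\|\leq\|U(f)\|$ on their span, which is the claim.

\vspace{2mm}

\noindent It follows that $F$ lies in the part of $\cI$ generated by $K$-fixed vectors. Write $\HS(\pi')=\mathcal S\oplus\mathcal S^\perp$, with $\mathcal S$ generated by the $(L\cap K)$-fixed vectors. The representation induced from $\mathcal S^\perp$ has no $K$-fixed vector, because $L\cap K$ commutes with $a_t$. So $F$ takes its values in $\mathcal S$. Finally, $y\mapsto F_{\chi,y}(1)$ maps the trace class of $\cH$ continuously onto that of $\cH'$, and our operators $y$ are total in the trace class. Hence $\mathcal S^\perp=0$.\qed

\subsection{The lowest type is a character}

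By Lemma \ref{descent}, any normal subgroup of $L$ contained in $K$ acts trivially on $\HS(\pi')$, hence by scalars on $\cH'$. This applies to $L_c$. It also applies to the central element $\exp(2\pi iZ')$, so {\sl level $\frac12$ of $\cH'$ is zero}.

\noindent Let $\sigma_+\subset\sigma$ be the eigenspace of $\beta^\vee$ with the largest eigenvalue $\ell$. It is irreducible under $\fk^{(0)}=(\fl\cap\fk)_\C\oplus\C\beta^\vee$, and generates $\sigma$ under $\fk^{(-1)}$. Level $0$ of $\cH$ is the closure of $\C[E_\beta]\sigma_+$. Hence level $0$ of $\cH'$ is $\sigma_+$, twisted by a character. If $r=1$, this forces $\dim\sigma_+=1$. If $r\geq2$, this level is the lowest type of an irreducible lowest weight subrepresentation $\pi''$ of $\pi'|_{\widetilde L'}$. Since $\HS(\pi'')\subset\HS(\pi')$ is of spherical type, induction gives the same conclusion. So $\sigma_+=\C v$, with $v$ a unit vector of some weight $\mu$.

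\noindent Suppose that $\sigma\neq\C v$. Level $\frac12$ of $\cH$ is the closure of $\C[E_\beta](\fk^{(-1)}v+\fp^{(1)}v)$. The number of its irreducible $\mathfrak{sl}_2$-summands is the dimension of its $(\ell+1)$-weight space $E_\beta\fk^{(-1)}v+\fp^{(1)}v$. By (\ref{mixed}), this number is also the dimension of level $\frac12$ of $\cF\otimes\cH'$, namely $\gen-2$. No root vector of $\fp^+$ kills $v$, since otherwise $v$ would be fixed by a non-compact subgroup, against (\ref{CHH}). So $\dim\fp^{(1)}v=\gen-2$, and
\[
E_\beta\,\fk^{(-1)}v\;\subset\;\fp^{(1)}v\;.
\]
Choose a root $\gamma$ of $\fk^{(1)}$ with $E_{-\gamma}v\neq0$. Put $m:=\mu(\gamma^\vee)\geq1$ and $n:=\beta(\gamma^\vee)\in\{1,2\}$. Comparing weights, we find
\[
E_\beta E_{-\gamma}v\;=\;c\,[E_{-\gamma},E_\beta]\,v
\]
for some scalar $c$. Applying $E_\gamma$ gives $m=cn$, and applying $E_{-\beta}$ gives $\ell-1=c$. The long root $\beta':=s_\gamma\beta$ has coroot $\beta^\vee-\gamma^\vee$, whence
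\[
1\;\leq\;\frac{\gen-1}2\;\leq\;\lambda\;\leq\;\ell-m\;=\;1-m\Big(1-\frac1n\Big)\;.
\]
Thus $\gen=3$, $n=1$ and $\ell=m+1$. The algebras of genus $3$ are $\mathfrak{su}(1,2)$ and $\mathfrak{sp}(4,\R)$, and the latter has $n=2$.

\noindent It remains to exclude $\mathfrak{su}(1,2)$. We rescale $B$ so that the roots have squared length $2$; then $|\rho|^2=2$. Let $w\in\sigma$ be a unit vector of weight $\mu-m\gamma$. The vector $y:=v\otimes\bar w$ is a highest weight vector for $K$, of weight $m\gamma$. The compact part of $\Omega$ multiplies it by $-2m(m+1)$. The non-compact part of $\Omega$ acts on each of $v$ and $w$ by $\mu(\beta^\vee+\beta'^\vee)=m+2$. Therefore
\[
\Omega y\;=\;(4-2m^2)\,y+y'\;,
\]
where the cross term $y'$ is a combination of $E_\beta v\otimes\overline{E_\beta w}$ and $E_{\beta'}v\otimes\overline{E_{\beta'}w}$ with non-zero coefficients. It is non-zero and orthogonal to $y$. But $\Omega\geq2$ and $\ip{\Omega y}y\leq2$ force $y$ to be an eigenvector. This contradiction proves Proposition \ref{propscalar}.\qed

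\section{Actions on factors}\label{factors}

Here $\alpha$ is a continuous trace preserving action of the simple group $G$ on a semifinite factor $(M,\tau)$ with separable predual. We write $\alpha$ or $U$ for the representation on $V:=L^2(M,\tau)$, and $\|\cdot\|$ for the norm of $V$.

\begin{proposition}\label{inner}
If $V$ is tempered and $\Omega\geq0$ on $V^\infty$, then every $\alpha_g$ is inner.
\end{proposition}

\noindent We assume the contrary until the end of Section \ref{walk}. The elements of $M$ with norm-smooth orbit form a strongly dense $*$-subalgebra $M^\infty$. For $X\in V^\infty$ and $b\in M^\infty$,
\begin{equation}\label{Leib}
\Omega(Xb)\;=\;(\Omega X)b-2\sum_i\epsilon_i\,\delta_iX\,\delta_ib+X\,\Omega b\;.
\end{equation}
Our use of frequencies is inspired by Howe's wave front sets \cite{Ho1}. We localize them with wave packets, as in \cite{CF}. Let $d:=\dim\fg$, fix a real $\phi\in C_c^\infty(\fg)$ with $\int\phi^2=1$, and put $\phi_s:=s^{-d/2}\phi(\cdot/s)$ for a small {\sl width} $s$. For $x$ in $M$ or $V$, and $\xi,Y\in\fg$, set
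\[
x^\xi:=(2\pi)^{-d/2}\int_\fg\phi_s(y)\,e^{-iB(\xi,y)}\,\alpha_{\exp y}(x)\,dy\;,\qquad r_Y^\xi(x):=\delta_Yx^\xi-iB(\xi,Y)\,x^\xi\;.
\]
The following facts are checked in Appendix \ref{packets}. They hold for contractions $x\in M$, vectors $X\in V^\infty$, $|Y|\leq1$, and continuous linear maps $D:V^\infty\to V$:
\begin{align}
\int x^\xi(x^\xi)^*d\xi&=\int\phi_s^2(y)\,\alpha_{\exp y}(xx^*)\,dy\;, &
\int\|DX^\xi\|^2d\xi&=\int\phi_s^2(y)\,\|D\alpha_{\exp y}X\|^2dy\;,\label{Planch}\\
\int_{|\xi|\geq R}r^\xi_Y(x)\,r^\xi_Y(x)^*\frac{d\xi}{|\xi|^2}&\leq C\big(s^2+(sR)^{-2}\big)\;, &
\int\|r_Y^\xi(X)\|^2d\xi&\leq C\big(s^2\|\nabla X\|^2+s^{-2}\|X\|^2\big)\;.\label{rem}
\end{align}

\subsection{Outerness produces high frequencies}\label{high}

Rescaling $\tau$, we fix a projection $e$ with $\tau(e)=1$. We begin with a classical convexity argument (see \cite{Ch}). Suppose that $\|\alpha_g(u)-u\|\leq\frac12$ for all unitaries $u$ of $eMe$. The element $y$ of least norm in the closed convex hull of the $u\alpha_g(u^*)$ is within $\frac12$ of $e$, hence non-zero. By uniqueness, $xy=y\alpha_g(x)$ for all $x\in eMe$. As $M$ is a factor, $y$ is a multiple of a partial isometry from $\alpha_g(e)$ to $e$, and $\alpha_g$ is inner.

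\noindent Since $G$ is connected, this cannot happen for all $g$ near $1$. Taking real or imaginary parts, we find $g_j\to1$ and self-adjoint contractions $x_j\in eMe$ with $\|\alpha_{g_j}(x_j)-x_j\|\geq\frac14$.

\noindent The map $\mathcal W:x\mapsto(x^\xi)_\xi$ is an isometry of $V$ into $L^2(\fg;V)$. For fixed $s$ and $R$, the operator $\mathcal W^*1_{|\xi|\leq R}\mathcal W$ has the form $U(f)$ with $f\in L^1(G)$, and $(U_{g_j}-1)U(f)\to0$ in norm. So $\|1_{|\xi|\geq R}\mathcal Wx_j\|\geq\frac18-o(1)$. After extraction and renumbering,
\[
\int_{|\xi|\geq j^2}\|x_j^\xi\|^2d\xi\;\geq\;\frac1{100}\;,\qquad\text{where $x_j^\xi$ has width } s=1/j\;.
\]
Project the measures $1_{|\xi|\geq j^2}\|x_j^\xi\|^2d\xi$ to the unit sphere of $\fg$. They are symmetric, because $(x_j^\xi)^*=x_j^{-\xi}$. We may assume that they converge weakly, and we fix two opposite points $\pm\xi_0$ in the support of the limit.

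\subsection{An a priori estimate}

\begin{lemma}\label{apriori}
There are $a_k\in M^\infty$ with $0\leq a_k\leq1$ and $a_k\to1$ strongly, whose derivatives of order $\leq2$ are uniformly bounded, and which have the following property. For every $\varepsilon>0$ and every large enough $k$, there is a constant $C$ such that
\begin{equation}\label{est}
\|(\nabla X)a_k\|\;\leq\;\varepsilon\big(\|\Omega X\|+\|\nabla X\|\big)+C\|X\|\qquad(X\in V^\infty)\;.
\end{equation}
\end{lemma}

\noindent To prove this, let $\Sigma$ be a subset of the unit sphere of $\fg$. We call $(X_n)\subset V^\infty$ a {\sl $\Sigma$-sequence} if there are $\eta\in\Sigma$ and $R_n\to\infty$ such that, for large $n$ and all $Y\in\fg$,
\[
\|X_n\|\leq1\;,\qquad\|\Omega X_n\|\leq R_n\;,\qquad\|\delta_YX_n-iR_nB(\eta,Y)X_n\|=o(R_n)\;.
\]
For $h\in M_+$, let $\cN_\Sigma(h)$ be the supremum of $\limsup_n\ip{X_nh}{X_n}$ over all $\Sigma$-sequences. We omit the index when $\Sigma$ is the whole sphere. This functional is monotone, subadditive and positively homogeneous. By (\ref{Leib}), a fixed multiple of $(X_nb)$ is again a $\Sigma$-sequence when $b\in M^\infty$. The same holds for $(\alpha_g^{-1}X_n)$ when $\Sigma$ is the whole sphere. Hence
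\begin{equation}\label{stab}
\cN_\Sigma(bhb^*)\leq C_b\,\cN_\Sigma(h)\;,\qquad\cN(\alpha_gh)\leq C_g\,\cN(h)\;,
\end{equation}
with $C_g$ locally bounded. We proceed in three steps.

\vspace{2mm}

\noindent{\sl Step 1. Every unit vector $\eta_0$ has a neighbourhood $\Sigma$ for which there are $0\leq h_j\leq1$ with $\cN_\Sigma(h_j)\to0$, having a non-zero weak cluster point.}

\noindent The adjoint orbit of $\xi_0$ spans $\fg$. Changing the sign of $\xi_0$ if necessary, we find $g$ with $B(\eta_0,\Ad_g\xi_0)<0$. So there are a neighbourhood $\Sigma$ of $\eta_0$, an open cone $\Gamma\ni\xi_0$ and $c>0$ such that $B(\eta,\Ad_g\xi)\leq-c|\xi|$ on $\Sigma\times\Gamma$. Put
\[
y^\xi:=\alpha_g(x_j^\xi)\;,\qquad h_j:=\int_{\Gamma_j}y^\xi(y^\xi)^*d\xi\;,
\]
where $\Gamma_j$ is a bounded subset of $\Gamma\cap\{|\xi|\geq j^2\}$. By Section \ref{high}, we can choose it so that $\liminf\tau(h_j)>0$. By (\ref{Planch}), $h_j\leq\int\phi_{1/j}^2(y)\,\alpha_{g\exp y}(e)\,dy$, and the right-hand side tends to $\alpha_g(e)$ in $L^1(M)$. Therefore $\liminf\tau(h_j\alpha_g(e))>0$, and all weak cluster points are non-zero.

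\noindent Fix $j$ and a $\Sigma$-sequence. We have $\delta_\eta y^\xi=iB(\eta,\Ad_g\xi)y^\xi+q^\xi$, where $q^\xi:=\alpha_g\big(r^\xi_{\Ad_g^{-1}\eta}(x_j)\big)$. So (\ref{Leib}) gives, uniformly on $\Gamma_j$ as $n\to\infty$,
\[
R_n^{-1}\Omega(X_ny^\xi)\;=\;R_n^{-1}(\Omega X_n)y^\xi+2B(\eta,\Ad_g\xi)\,X_ny^\xi-2iX_nq^\xi+o(1)\;.
\]
Pairing with $X_ny^\xi$ and using $\Omega\geq0$, we obtain
\[
2c\,|\xi|\,\|X_ny^\xi\|^2\;\leq\;\big(R_n^{-1}\|(\Omega X_n)y^\xi\|+2\|X_nq^\xi\|\big)\,\|X_ny^\xi\|+o(1)\;.
\]
We divide by $|\xi|$ and integrate over $\Gamma_j$. The Cauchy--Schwarz inequality, together with $h_j\leq1$ and (\ref{rem}), yields $2c\,\cN_\Sigma(h_j)\leq j^{-2}+C/j$.

\vspace{2mm}

\noindent{\sl Step 2. There are $a_k\in M^\infty$ with $0\leq a_k\leq1$, $a_k\to1$ strongly, uniformly bounded derivatives of order $\leq2$, and $\cN(a_k)\to0$.}

\noindent For $\Sigma$ as in Step 1, let $\mathcal D$ be the set of strong limits of bounded positive sequences along which $\cN_\Sigma$ tends to $0$. Taking convex combinations of the $h_j$, we find a non-zero $h\in\mathcal D$. The set $\mathcal D$ is stable under sums, under $x\mapsto bxb^*$ for $b\in M^\infty$, and under $x\mapsto x(1+x)^{-1}$. Let $(b_l)\subset M^\infty$ be strongly dense in the unit ball, and put $h^{(n)}:=n\sum_{l\leq n}b_lhb_l^*$. Because $M$ is a factor, $h^{(n)}(1+h^{(n)})^{-1}$ increases to $1$. So there are positive contractions, strongly as close to $1$ as we wish, on which $\cN_\Sigma$ is as small as we wish.

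\noindent Cover the sphere by finitely many such sets $\Sigma_l$. Given $0<\varepsilon<1$, choose positive contractions $c_l$ with $\cN_{\Sigma_l}(c_l)\leq\varepsilon$, and put
\[
a\;:=\;\Big(1+\sum_l\big((\varepsilon+(1-\varepsilon)c_l)^{-1}-1\big)\Big)^{-1}\;.
\]
Then $0\leq a\leq1$ and $a\leq\varepsilon+c_l$ for each $l$, so $\cN(a)\leq2\varepsilon$. Also $a\to1$ strongly when all $c_l\to1$. Finally, replace $a$ by $\int f(g)\alpha_g(a)\,dg$ for a fixed probability density $f\in C_c^\infty(G)$. This bounds the derivatives. By (\ref{stab}) and Fatou's lemma, it multiplies $\cN(a)$ by at most a constant.

\vspace{2mm}

\noindent{\sl Step 3. The estimate {\rm(\ref{est})} holds as soon as $\cN(a_k)<\varepsilon^2/3$.}

\noindent Write $a=a_k$. If (\ref{est}) fails for every $C$, there are $X_n$ with $\|\Omega X_n\|+\|\nabla X_n\|=1$, $\|X_n\|\to0$ and $\|(\nabla X_n)a\|\geq\varepsilon$. We use packets of width $s=\|X_n\|^{1/2}$. By (\ref{Planch}) and (\ref{rem}), the function $\omega_n(\xi):=\|X_n^\xi\|^2+\sum_i\|r^\xi_{Z_i}(X_n)\|^2$ satisfies $\int\omega_n\to0$. Choose $t_n\to\infty$ with $t_n^2\int\omega_n\to0$, and put
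\[
D_n(\xi)\;:=\;|\xi|^2\|X_n^\xi\|^2+\|\Omega X_n^\xi\|^2+t_n^2\,\omega_n(\xi)\;.
\]
Since $\sum_iB(\xi,Z_i)^2=|\xi|^2$ and the orbit of $a$ is norm continuous, (\ref{Planch}) gives
\[
\int D_n\leq2+o(1)\;,\qquad\int|\xi|^2\|X_n^\xi a\|^2d\xi=\|(\nabla X_n)a\|^2+o(1)\geq\varepsilon^2-o(1)\;.
\]
So for large $n$ there is $\xi_n$ with $|\xi_n|^2\|X_n^{\xi_n}a\|^2>\frac13\varepsilon^2D_n(\xi_n)$. Set $R_n:=|\xi_n|$ and $X_n':=R_nD_n(\xi_n)^{-1/2}X_n^{\xi_n}$. Then $\|X_n'a\|^2>\varepsilon^2/3$, while
\[
\|X_n'\|\leq\min(1,R_n/t_n)\;,\qquad\|\Omega X_n'\|\leq R_n\;,\qquad\|\delta_iX_n'-iB(\xi_n,Z_i)X_n'\|\leq R_n/t_n\;.
\]
In particular $R_n\to\infty$. Along a subsequence where $\xi_n/R_n$ converges, $(X_n')$ is admissible in the definition of $\cN$. Hence $\cN(a)\geq\cN(a^2)\geq\varepsilon^2/3$, a contradiction. This proves Lemma \ref{apriori}.\qed

\subsection{Transport along a random walk}\label{walk}

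Let $\mathcal G$ consist of two generators of a discrete free subgroup of $G$ and their inverses, and let $\mu$ be the uniform measure on $\mathcal G$. By Kesten's theorem \cite{Ke}, $\mu$ has norm $\sqrt3/2$ in the regular representation. As $\Xi$ is a coefficient of the tempered representation $I(0)$,
\begin{equation}\label{Kesten}
\int\Xi\,d\mu^{*n}\;\leq\;(\sqrt3/2)^n\;.
\end{equation}
We also use the following consequence of (\ref{CHH}), checked in Appendix \ref{decayapp}. There is $0<\vartheta\leq1$ such that
\begin{equation}\label{decay}
|\ip{U_gX}{X'}|\;\leq\;C\,\Xi(g)^\vartheta\,(\|X\|+\|\nabla X\|)\,(\|X'\|+\|\nabla X'\|)\qquad(X,X'\in V^\infty)\;.
\end{equation}
Fix $\varepsilon>0$ so small that
\begin{equation}\label{eps}
(1+\varepsilon)^2(\sqrt3/2)^\vartheta\;<\;1-\varepsilon\;.
\end{equation}

\noindent Since $M$ is a factor, for $g\in\mathcal G$ some unitary conjugates $\alpha_g(e)$ to $e$. By Kaplansky's theorem, we may approximate these unitaries $*$-strongly by contractions $w_g\in M^\infty$, with $w_{g^{-1}}=\alpha_{g^{-1}}(w_g^*)$. We also approximate $e$ by a smooth average $z\in M^\infty\cap V^\infty$ of its translates. With $a=a_k$ from Lemma \ref{apriori}, set
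\[
v_g:=a\,w_g\,\alpha_g(a)\;,\qquad\Phi(X):=\frac14\sum_{g\in\mathcal G}v_g\,\alpha_g(X)\,v_g^*\;.
\]
The operator $\Phi$ is self-adjoint on $V$, because $v_{g^{-1}}=\alpha_{g^{-1}}(v_g^*)$. We fix the approximations $w_g$ and $z$ so well that $\ip{\Phi z^2}{z^2}\geq(1-\varepsilon)\|z^2\|^2$ for all large $k$. By Jensen's inequality,
\begin{equation}\label{lower}
\ip{\Phi^nz^2}{z^2}\;\geq\;(1-\varepsilon)^n\|z^2\|^2\qquad(n\text{ even})\;.
\end{equation}

\noindent To a word $\mathbf g=(g_n,\dots,g_1)\in\mathcal G^n$ with product $g=g_n\cdots g_1$, we associate the vectors
\[
X_0:=z\;,\qquad X_{j+1}:=\alpha_{g_{j+1}}(X_j)\,v_{g_{j+1}}^*\;,\qquad Y_{\mathbf g}:=X_nz\;.
\]
All of them have norm at most $1$. Explicitly, $Y_{\mathbf g}=\alpha_g(z)v_{\mathbf g}^*z$ with $v_{\mathbf g}:=v_{g_n}\alpha_{g_n}(v_{g_{n-1}})\cdots\alpha_{g_n\cdots g_2}(v_{g_1})$. Writing $\mathbf g^{-1}$ for the inverse word, we deduce
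\begin{equation}\label{words}
Y_{\mathbf g}=\alpha_g\big(Y_{\mathbf g^{-1}}^*\big)\;,\qquad4^{-n}\sum_{\mathbf g}\|Y_{\mathbf g}\|^2=\ip{\Phi^nz^2}{z^2}\;.
\end{equation}

\noindent We now bound the derivatives of these vectors. Write $X_{j+1}=X'a$, with $X':=\alpha_{g_{j+1}}(X_ja)w_{g_{j+1}}^*$. By (\ref{Leib}) and the invariance of $\Omega$, there is a constant $A$, {\sl independent of $k$}, such that both $X=X'$ and $X=X_{j+1}$ satisfy
\[
\|\Omega X\|\leq\|\Omega X_j\|+A(\|\nabla X_j\|+1)\;,\qquad\|\nabla X\|\leq A(\|\nabla X_j\|+1)\;.
\]
Fix $k$ so large that (\ref{lower}) holds and that (\ref{est}) holds with $\varepsilon/2A$ in place of $\varepsilon$. Put $Q_j:=\|\Omega X_j\|+2A\|\nabla X_j\|$. Applied to $X'$, the estimate (\ref{est}) gives $2A\|\nabla X_{j+1}\|\leq\varepsilon Q_j+C$. Since $\|\Omega X_{j+1}\|\leq Q_j+A$, we get $Q_{j+1}\leq(1+\varepsilon)Q_j+C'$. Hence $\|\nabla Y_{\mathbf g}\|\leq C''(1+\varepsilon)^n$ for all words of length $n$. By (\ref{words}) and (\ref{decay}),
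\[
\|Y_{\mathbf g}\|^2\;=\;\ip{U_g(Y_{\mathbf g^{-1}}^*)}{Y_{\mathbf g}}\;\leq\;C(1+\varepsilon)^{2n}\,\Xi(g)^\vartheta\;.
\]
We average over $\mathbf g$, using (\ref{Kesten}) and the concavity of $t^\vartheta$. With (\ref{lower}), this gives
\[
(1-\varepsilon)^n\;\leq\;C\,(1+\varepsilon)^{2n}(\sqrt3/2)^{\vartheta n}
\]
for all even $n$, which contradicts (\ref{eps}). Proposition \ref{inner} is proved.\qed

\subsection{The implementing representation}

\begin{corollary}\label{impl}
If $V$ is of spherical type, then $\alpha$ is implemented by a unique unitary representation $\pi$ of $\widetilde G$ with values in $M$. It is a direct sum of representations $\cH_\lambda$ with $2|\lambda|\geq\gen-1$.
\end{corollary}

\noindent Indeed, by Proposition \ref{inner}, $\alpha$ defines a Borel, hence continuous, homomorphism into the Polish group $U(M)/\mathbb T$. It lifts to $\widetilde G$ by Bargmann's theorem. The lift is unique since $\widetilde G$ is perfect, and the centre of $\widetilde G$ acts by a character.

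\noindent The group $\widetilde G$ is of type I. Under left and right multiplication, $V$ is therefore a direct integral of representations $\pi_1\otimes\bar\pi_2$ with $\pi_1,\pi_2$ irreducible, and both marginals are equivalent to the spectral measure of $\pi$. Almost all of them are of spherical type for the diagonal action. Almost all $\pi_2$ are non-trivial, since $V$ has no invariant vector.

\noindent For a smooth unit vector $v$ of $\pi_i$, define $m(v)\in\fg$ by $\ip{d\pi_i(Y)v}v=iB(m(v),Y)$. With $c_1,c_2$ the Casimir eigenvalues,
\[
0\;\leq\;\ip{\Omega(v\otimes\bar w)}{v\otimes\bar w}\;=\;c_1+c_2-2B(m(v),m(w))\;.
\]
Choosing $w$ with $m(w)\neq0$, we see that the invariant convex cone $\{Y:\sup_vB(m(v),Y)<\infty\}$ is non-zero. By simplicity, it is either $\fg$ or has pointed closure. Averaging over $K$ shows that in both cases it contains a non-zero central element of $\fk$. Thus $Z$ is semibounded in $\pi_1$. Its spectrum lies in a coset of $\mathbb Z$, so $\pi_1$ or $\bar\pi_1$ is of lowest weight.

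\noindent There are only countably many such representations with a given central character. So $\pi$ is a direct sum of them. Each summand $\pi_1$ satisfies $\HS(\pi_1)\subset V$, and Proposition \ref{propscalar} concludes.\qed

\section{The space of invariant quantizations}\label{classif}

We return to $G=G_1\times\dots\times G_k$, and take $M$ as in Theorem \ref{vN}, with $V=L^2(M,\tau)$. We will use the imprimitivity theorem \cite[Ch.~X, \S4]{Ta}: if $L^\infty(G/H)$ embeds equivariantly and unitally in the centre of $M$, then the action is induced from an action of $H$.

\subsection{The centre}

\begin{lemma}\label{centre}
Assume that $G$ is ergodic on the centre $L^\infty(\mathcal Y)$ of $M$. For each $i$, either $G_i$ acts trivially on the centre, or there is an almost everywhere defined $G$-equivariant map $\mathcal Y\to\DD_i$.
\end{lemma}

\noindent To prove this, we take for $\mathcal Y$ a compact metrizable $G$-space on which the measure has full support. Here $\Omega$, $B$ and the derivations $\delta_l$ refer to $G_i$. For a real function $f$ on $\mathcal Y$ with norm-smooth orbit, and $X\in V^\infty$,
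\begin{equation}\label{quad}
0\;\leq\;\ip{\Omega(e^{itf}X)}{e^{itf}X}\;=\;\sum_l\epsilon_l\,\|\delta_lX+it(\delta_lf)X\|^2\qquad(t\in\R)\;.
\end{equation}
The coefficient of $t^2$ shows that $\sum_l\epsilon_l(\delta_lf)^2\geq0$ everywhere. At a point $y$, the differentials of these functions fill the annihilator of the stabilizer algebra $\fh\subset\fg_i$ of $y$. So $B\geq0$ on $\fh^\perp$. The orbits of $G_i$ in the Grassmannians of $\fg_i$ are locally closed. By ergodicity, almost all $\fh$ are therefore conjugate \cite[2.1.11, 3.1.3]{Zi}. This gives an equivariant map $\mathcal Y\to G_i/H$, where $H$ is the normalizer of $\fh$.

\noindent Suppose that the algebraic group $H$ is reductive. After conjugation it is $\theta$-stable \cite{Mo}. The orthogonal of its Lie algebra is then $\theta$-stable and $B$-non-negative, hence contained in $\fp_i$. As $\fk_i$ is a maximal subalgebra, the Lie algebra of $H$ is $\fg_i$ or $\fk_i$. In the first case $\fh$ is a non-zero ideal, so $\fh=\fg_i$. In the second case $H=K_i$. These are the two alternatives of the lemma.

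\noindent Otherwise $H$ has a non-trivial unipotent radical, and so lies in a proper parabolic subgroup of $G_i$ \cite{BT}. We show that this is impossible. Let $Q$ be the preimage of this subgroup in $G$, with unipotent radical $N$ and split component $A$. Then $M=\Ind_Q^GM_1$, and $V=\Ind_Q^G\varrho$, where $\varrho$ is the canonical representation of $Q$ on the standard form of $M_1$.

\noindent Apply (\ref{quad}) to $f\in C^\infty(G/Q)$. At $uQ$, the vector $\sum_l\epsilon_l(\delta_lf)Z_l$ equals $\Ad_uY(u)$ with $Y(u)\in\fn$, and $\fn$ is isotropic. So the coefficient of $t^2$ vanishes, and that of $t$ must vanish too:
\[
\int_K\ip{d\varrho(Y(u))X(u)}{X(u)}\,du\;=\;0\;.
\]
Multiplying $X$ by bump functions, we see that the integrand vanishes at $u=1$. There $Y(1)\in\fn$ and the smooth vector $X(1)$ are arbitrary. Hence $N$ acts trivially on $M_1$. Since $A$ is central in $Q/N$, its fibrewise action on $M_1$ defines automorphisms of $M$ which commute with $G$. Their canonical unitary implementations $W_a$ commute with $G$ and with $J:X\mapsto X^*$.

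\noindent Now $V$ is multiplicity free, so its commutant consists of functions of $\nu$. Each $I(\nu)$ is self-conjugate, because $-1\in W$. Hence $J$ commutes with every spectral projection, and $JSJ=S^*$ for all $S$ in the commutant. It follows that $W_a^2=1$ for all $a\in A$, so $A$ acts trivially on $M_1$. But over the open Bruhat cell, $M=L^\infty(\bar N)\bar\otimes M_1$, and by $\bar N$-invariance $\tau$ is the product of Haar measure with a trace on $M_1$. Conjugation by $A$ rescales that Haar measure, which contradicts the invariance of $\tau$.\qed

\subsection{Proof of the two theorems}

We begin with Theorem \ref{vN}, assuming first that $G$ is ergodic on the centre. Write $G=G'\times G''$, where $G'$ is the product of the simple factors acting trivially on the centre. By Lemma \ref{centre}, $\mathcal Y$ fibres over $G''/K''$. The compact group $K''$ is ergodic on the fibre, hence essentially transitive. So $\mathcal Y=G''/C$ for a closed subgroup $C\subset K''$. Thus $M$ is induced from a trace preserving action of $G'\times C$ on a semifinite factor $M_0$.

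\noindent As a representation of $G'$, the space $V$ is a multiple of $L^2(M_0)$. So Corollary \ref{impl} applies to each simple factor of $G'$. By uniqueness, the implementing representations are fixed by $C$ and commute with one another. They combine into a representation of $\widetilde G'$ which is a direct sum of tensor products $\cH=\bigotimes_i\cH_{\lambda_i}$ with $2|\lambda_i|\geq\gen_i-1$.

\noindent Let $e\in M_0$ be a non-zero isotypic projection. Then $eM_0e=B(\cH)\bar\otimes R$, where $C$ acts only on the factor $R$. By Proposition \ref{exist}, $V$ contains
\begin{equation}\label{piece}
L^2(G'/K')\otimes\Ind_{K''}^{G''}\big(\Ind_C^{K''}L^2(R)\big)\;.
\end{equation}
Averaging a positive element shows that $L^2(R)$ has a non-zero $C$-fixed vector. So (\ref{piece}) contains a copy of $L^2(\DD)$. On the other hand, (\ref{piece}) is of spherical type and lies in a multiple of the regular representation, hence in a multiple of $L^2(\DD)$. Being multiplicity free, it equals that copy. Therefore $\Ind_C^{K''}L^2(R)$ is one-dimensional, that is, $R=\C$ and $C=K''$. A second isotypic projection would give a second copy of $L^2(\DD)$, so $e=1$. We conclude that $M=B(\cH)\bar\otimes L^\infty(G''/K'')=M_\lambda$.

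\noindent In general, we disintegrate $M$ over the $G$-fixed part of its centre. Almost every fibre has an ergodic centre, and its $L^2$-space is multiplicity free and of spherical type. By the above, this space is equivalent to $L^2(\DD)$. Two disjoint non-null sets of fibres would give orthogonal subrepresentations of $V$ with the same spectral measure class, which is excluded. So there is only one fibre, and Theorem \ref{vN} is proved.\qed

\vspace{2mm}

\noindent We turn to Theorem \ref{main}, whose direct half follows from Proposition \ref{exist}. Let $\mathfrak A$ be an invariant quantization. Its left multiplications generate a von Neumann algebra $M$ with a canonical trace $\tau$, such that $L^2(M,\tau)=L^2(\DD)$ and $\mathfrak A\subset M\cap L^2(M)$ \cite[I.5--I.6]{Di}. The group $G$ acts on $(M,\tau)$, and Theorem \ref{vN} provides an equivariant isomorphism $M\to M_\lambda$. By ergodicity, the invariant trace of $M_\lambda$ is unique up to a scalar. So this isomorphism extends to a multiple $T$ of a unitary intertwiner, and $m:=\Op_\lambda^{-1}T$ is a multiplier of constant modulus. As $-1\in W$, we have $u^\dagger=m^{-1}\bar m\,\bar u$, which gives the last assertion of the theorem.

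\noindent For uniqueness, note that a dense involutive subalgebra of a Hilbert algebra generates the same von Neumann algebra. So two pairs give an equivariant isomorphism $M_\lambda\to M_{\lambda'}$. Now $\lambda_i$ is finite exactly when $G_i$ fixes the centre, and is then determined by the unique implementing representation. Hence $\lambda=\lambda'$. An equivariant automorphism of $M_\lambda$ fixes these representations. It also fixes the centre, since $K''$ is its own normalizer in $G''$. So it is the identity, and $m=m'$ almost everywhere.\qed

\subsection{Back to the hyperbolic plane}

Let $\DD$ now be the hyperbolic plane, identified with the $ax+b$ group $\mathbb S$. Its curvature contraction is the Poincar\'e orbit $\mathbb M\simeq\mathbb S$ of \cite{BDS}. The Poincar\'e invariant Hilbert algebra $(L^2(\mathbb M),\star_\hbar)$ is $\mathbb S$-equivariantly isomorphic to the Hilbert--Schmidt algebra of one of the two infinite-dimensional irreducible unitary representations of $\mathbb S$, according to the sign of $\hbar$ \cite{BG}. These two representations are the restrictions of $\cH_\lambda$ and $\cH_{-\lambda}$, for any $\lambda>0$. Theorem \ref{main} therefore yields the non-formal de-contraction theorem.

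\begin{corollary}
Up to a multiplier, the invariant quantizations of the hyperbolic plane are the pointwise product and the products of weight $\lambda$ with $|\lambda|\geq\frac12$. Each non-commutative one extends to all of $L^2(\DD)$. It is the image of the Poincar\'e invariant product $\star_\hbar$ or $\star_{-\hbar}$ under a multiple of a unitary operator commuting with the left translations of $\mathbb S$.
\end{corollary}

\appendix
\section{Complements}
\subsection{On wave packets}\label{packets}

For $\psi\in C_c^\infty(\fg)$ supported near $0$, let $x[\psi,\xi]$ be defined like $x^\xi$, with $\psi$ in place of $\phi_s$. It is the Fourier transform of $y\mapsto\psi(y)\alpha_{\exp y}(x)$. Plancherel's theorem for Hilbert space valued functions gives (\ref{Planch}), and its analogue for any $\psi$. Applied to the derivatives in $y$, it also gives
\begin{equation}\label{grad}
\int|\xi|^2\,\|X[\psi,\xi]\|^2d\xi\;\leq\;C\big(\|d\psi\|_2^2\,\|X\|^2+\|\psi\|_2^2\,\|\nabla X\|^2\big)\;.
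\end{equation}
In exponential coordinates, the right-invariant vector field of $Y$ is $\tilde Y(y)=Y+O(|y|)$. Writing $\xi=\sum\xi_lZ_l$ and integrating by parts, we find
\[
r_Y^\xi(x)=x[\psi_0,\xi]+\sum_{l=1}^d\xi_l\,x[\psi_l,\xi]\;,\qquad\psi_0:=-\operatorname{div}(\phi_s\tilde Y)\;,\quad\psi_l:=i\,\phi_s\,B(Z_l,\tilde Y-Y)\;.
\]
Here $\|\psi_0\|_2\leq C/s$, while $\|\psi_l\|_2\leq Cs$ and $\|d\psi_l\|_2\leq C$ for $l\geq1$. The first bound in (\ref{rem}) follows from Plancherel's theorem and the inequality $(\sum_{l=0}^dy_l)(\sum_{l=0}^dy_l)^*\leq(d+1)\sum_ly_ly_l^*$. The second follows in the same way, using (\ref{grad}).

\subsection{On the decay of coefficients}\label{decayapp}

For $t\geq1$, let $X_t$ be the projection of $X$ onto the $K$-types with Casimir eigenvalue at most $t^2$. Then $\|X-X_t\|\leq t^{-1}\|\nabla X\|$, and the $K$-span of $X_t$ has dimension at most $Ct^N$, with $N$ depending only on $K$. By (\ref{CHH}),
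\[
|\ip{U_gX}{X'}|\;\leq\;C\big(t^N\Xi(g)+t^{-1}\big)\,(\|X\|+\|\nabla X\|)\,(\|X'\|+\|\nabla X'\|)\;.
\]
The choice $t=\Xi(g)^{-1/(N+1)}$ gives (\ref{decay}) with $\vartheta=1/(N+1)$.

\end{document}
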